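# On the growth of high-order virial coefficients of hard spheres

Claude

*Autonomous unpublished manuscript*

**Abstract.** The virial coefficients of hard spheres are bounded at all orders, without assuming any form of the equation of state. In packing-fraction units the $n$th coefficient does not exceed $1.27\cdot 12.5^{\,n-1}/n$ in modulus. The virial series therefore converges for $|\eta|<0.08$, whereas Groeneveld's bound gives $0.029$. For an arbitrary repulsive pair potential with excluded volume $C$, the guaranteed radius of convergence is raised from $0.232/C$ to $0.5/C$. A solvable example shows that no bound valid for all homogeneous repulsive gases can reach $0.626/C$.

## 1. Introduction

The pressure $P$ of a dilute fluid is determined by its virial coefficients,

$$Z=\frac{\beta P}{\rho}=\sum_{n\ge1}B_n\rho^{n-1},\tag{1.1}$$

with $\rho$ the number density and $\beta$ the inverse temperature. This paper deals with translation-invariant pair potentials $\phi\ge0$ for which

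$$g_{\mathbf x}(\mathbf u)=1-e^{-\beta\phi(\mathbf u-\mathbf x)},\qquad C=\int g_{\mathbf x}(\mathbf u)\,d\mathbf u=2B_2\in(0,\infty).$$

The main case is that of three-dimensional hard spheres. Their packing fraction is $\eta=C\rho/8$, and the coefficients of the series in $\eta$ are $B_n^*=(8/C)^{n-1}B_n$. The exactly known ones are $B_2^*=4$, $B_3^*=10$ and $B_4^*=18.364768\ldots$

Monte Carlo integration has reached the ninth order in the work of Labík et al. [1], the tenth in that of Clisby and McCoy [2], and the twelfth in that of Wheatley [3]. Schultz and Kofke [4] refined the values up to the eleventh. Higher orders are estimated by extrapolation or resummation [5, 6]. In particular, Ončák et al. [5] estimated $B_{11}^*$ to $B_{15}^*$, speculated that later coefficients become negative, and expressed the belief that the series converges up to freezing. As they point out, extrapolation rests on an unjustified assumption and its errors are assessed subjectively.

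Much less has been proved about the high orders. Lebowitz and Penrose [7] showed that the radius of convergence is at least $0.1448/C$. For repulsive potentials Groeneveld [8] obtained $0.232/C$, and a full proof was given by Ramawadh and Tate [9]. For hard spheres this means $\eta=0.029$. Fernández and Nguyen [10] refined the criterion for particular potentials and reached about $0.30/C$ for hard disks. A recent expansion in the canonical ensemble gives $0.1794/C$ [11]. The pressure is known to be analytic on longer intervals of the positive axis [12–14], but this does not exclude complex singularities close to the origin.

The following two bounds are proved below.

**Theorem 1.** *For hard spheres in three dimensions and all $n\ge2$,*

$$|B_n^*|\le\frac{1.27}{n}\left(\frac{25}{2}\right)^{n-1}.\tag{1.2}$$

*Hence the virial series converges for $|\eta|<0.08$.*

**Theorem 2.** *For every repulsive potential, in every dimension, and all $n\ge2$,*

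$$|B_n|\le\frac{1.16}{n}\,(2C)^{n-1}.\tag{1.3}$$

*Hence the virial series converges for $|\rho|<1/(2C)$.*

The proofs use the density recursion of Michelen and Perkins [12, 13], which descends from that of Weitz [15]. They also use the invariant convex sets employed by Bencs and co-workers [16, 17] to locate zeros of lattice-gas partition functions. Two steps are new. These tools are used to move the inversion contour for $B_n$ outside the disk of convergence of the Mayer series. For hard spheres, the recursion is also ordered so that a fixed part of the excluded volume is saved at every step. All decimals in the proofs are rounded values of elementary functions.

## 2. Results and discussion

### 2.1. Contour representation of virial coefficients

Volumes are measured in units of $C$. Let $\rho(z)=z+\dots$ be the Mayer series of the density in the activity $z$. Since $d(\beta P)=\rho\,dz/z$,

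$$nB_n=\operatorname{Res}\,\rho^{-n}\,d(\beta P)=\operatorname*{Res}_{z=0}\frac{\rho(z)^{1-n}}{z}.\tag{2.1}$$

For a measurable function $\alpha$ with values in $[0,1]$, define the formal series

$$Y(\alpha,\mathbf x)=\sum_{N\ge0}\frac{z^{N+1}}{N!}\int U(\mathbf x,\mathbf x_1,\dots,\mathbf x_N)\prod_{i=1}^N\alpha(\mathbf x_i)\,d\mathbf x_i ,$$

where $U$ is the sum of connected Mayer diagrams. Thus $Y(1,\mathbf x)=\rho$. Each coefficient converges absolutely, with a bound independent of $\alpha$ and $\mathbf x$, because the bonds outside a spanning tree have modulus at most 1.

If $\alpha$ has bounded support and $\Xi(\alpha)$ is the grand partition function at the activity $z\alpha(\cdot)$, then

$$Y(\alpha,\mathbf x)=\frac{\delta\ln\Xi}{\delta\alpha(\mathbf x)}=z\,\frac{\Xi(\alpha(1-g_{\mathbf x}))}{\Xi(\alpha)}.\tag{2.2}$$

Identities between the series $Y$ will be derived for bounded support. They extend to all $\alpha$, coefficient by coefficient, by dominated convergence.

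Sections 2.2 and 2.3 each construct a family $\mathcal F$ of pairs $(\alpha,\mathbf x)$, a constant $\lambda$, and a random variable $\kappa\in[0,1]$ with two properties.

**(A)** For each pair in $\mathcal F$, one has $Y=z\exp(-\int Y'\,d\nu)$. Here $\nu$ is a positive measure on $\mathcal F$ of mass at most $\lambda$, and $Y'$ is the series of the pair being integrated over.

**(B)** One has $1/\rho=1/z+Q$ with $Q=\langle\exp(-\int Y'\,d\nu)\rangle$. The brackets denote an average over a random positive measure $\nu$ on $\mathcal F$ of mass at most $\lambda\kappa$.

The measures do not depend on $z$.

Given (A) and (B), put $Y^{(0)}=0$ and $Y^{(j+1)}=z\exp(-\int Y'^{(j)}d\nu)$. By induction, $Y^{(j)}$ is an entire function of $z$, is locally bounded uniformly on $\mathcal F$, and agrees with $Y$ through order $z^j$. Substituting $Y^{(n)}$ into (B) gives an entire function that agrees with $Q$ through order $z^n$. This substitution does not change the residue (2.1). From now on $Q$ denotes this entire function whenever it is evaluated at a point. With $\zeta=\lambda z$,

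$$nB_n=\frac1{2\pi i}\oint_\Gamma\left(\frac\lambda\zeta+Q\right)^{n-1}\frac{d\zeta}{\zeta}\tag{2.3}$$

for any contour $\Gamma$ winding once around the origin. The Mayer series need not converge on $\Gamma$.

Following [16, 17], call a closed convex set $K\ni0$ a *trap* for $\zeta$ if $\zeta e^{-m}\in K$ for all $m\in K$. If all the values $\lambda Y^{(j)}$ lie in $K$, then so does the integral $\int Y'^{(j)}d\nu$ in (A), and hence so does $\lambda Y^{(j+1)}$. Therefore, for any trap,

$$Q=\langle e^{-\kappa k}\rangle\quad\text{with a random }k\in K.\tag{2.4}$$

### 2.2. General repulsive potentials

Let $\mathcal F$ contain all pairs, and put $\alpha_s=\alpha(1-sg_{\mathbf x})$. Differentiation in $s$ gives

$$\ln\frac{\Xi(\alpha_s)}{\Xi(\alpha)}=-\int_0^s ds'\int\alpha(\mathbf u)g_{\mathbf x}(\mathbf u)\,Y(\alpha_{s'},\mathbf u)\,d\mathbf u .\tag{2.5}$$

The measure on the right has mass at most $s$. Taking $s=1$ proves (A) with $\lambda=1$.

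Differentiating $\Xi(\alpha_s)$ instead of its logarithm gives

$$\frac{Y(\alpha,\mathbf x)}{z}=1-\int_0^1ds\int\alpha(\mathbf w)g_{\mathbf x}(\mathbf w)\,Y(\alpha,\mathbf w)\,\frac{\Xi(\alpha_s(1-g_{\mathbf w}))}{\Xi(\alpha(1-g_{\mathbf w}))}\,d\mathbf w .$$

Express the last ratio by (2.5), with $\alpha(1-g_{\mathbf w})$ in place of $\alpha$, and let $\alpha\uparrow1$. The result is $\rho/z=1-\rho Q$, where the average defining $Q$ is taken with the probability measure $ds\,g_{\mathbf x}(\mathbf w)\,d\mathbf w$. This proves (B), with

$$\lambda=1,\qquad \kappa=s\ \text{ uniform on }[0,1].\tag{2.6}$$

### 2.3. Hard spheres

Take the diameter to be 1, and let $\alpha$ be the indicator of a set $\Lambda$. Write $D(\mathbf x,R)$ for an open ball, whose volume is $R^3$ in the present units. Two standard lens volumes are needed.

- A ball of radius $R\ge\frac12$ whose surface passes through $\mathbf x$ covers a volume $\frac12-\frac3{16R}$ of $D(\mathbf x,1)$.
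- A unit ball centred at a distance $\delta\le2$ from $\mathbf x$ leaves a volume $\frac34\delta-\frac1{16}\delta^3$ of $D(\mathbf x,1)$ uncovered.

Let a bounded set $A\subset\Lambda$ be ordered by a function $h$ whose level sets have zero volume. Put $A_{\mathbf u}=\{\mathbf u'\in A:h(\mathbf u')<h(\mathbf u)\}$. The difference $\ln\Xi(\Lambda)-\ln\Xi(\Lambda\setminus A)$ is the sum of connected diagrams having a point in $A$. Singling out the earliest such point gives

$$\ln\frac{\Xi(\Lambda\setminus A)}{\Xi(\Lambda)}=-\int_AY(\Lambda\setminus A_{\mathbf u},\mathbf u)\,d\mathbf u .\tag{2.7}$$

**The ordering.** Let $D_0,D_1$ be balls with radii $R_0,R_1$ and centres $\mathbf c_0,\mathbf c_1$ a distance $\delta$ apart. Put $p_i(\mathbf u)=|\mathbf u-\mathbf c_i|^2-R_i^2$. The set $D_s=\{(1-s)p_0+sp_1<0\}$ is a ball of radius $R_s$, where

$$R_s^2=(1-s)R_0^2+sR_1^2-s(1-s)\delta^2 .\tag{2.8}$$

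Suppose that $\Lambda$ is disjoint from $D_0$. Order $A=\Lambda\cap D_1$ by $h=p_0/(p_0-p_1)\in[0,1)$. A point of $\Lambda\cap D_s$ has $p_0\ge0$, and hence $p_1<0$ and $h<s$. Consequently,

$$\Lambda\setminus A_{\mathbf u}\ \text{ is disjoint from }D_{h(\mathbf u)},\ \text{ whose surface passes through }\mathbf u.\tag{2.9}$$

**The family.** Let $\mathcal F$ consist of the pairs $(\Lambda,\mathbf x)$ for which $\Lambda$ is disjoint from a ball $D_0$ of one of two types.

1. The radius of $D_0$ is at least $3/5$, and its surface passes through $\mathbf x$.
2. The radius of $D_0$ is 1, and its centre is at a distance between 1 and $6/5$ from $\mathbf x$.

By the lens formulas, $\Lambda\cap D(\mathbf x,1)$ has volume at most $13/16$ for type 1, and at most $0.792<13/16$ for type 2.

Apply (2.7) with $D_1=D(\mathbf x,1)$. For type 1 we have $\delta=R_0$, and (2.8) gives

$$R_s^2=(1-s)^2R_0^2+s\ge\tfrac9{25}(1-s)^2+s\ge\tfrac9{25}.$$

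For type 2 it gives $R_s^2\ge1-\delta^2/4\ge16/25$. By (2.9), all the pairs on the right of (2.7) are of type 1. This proves (A) with $\lambda=13/16$.

To obtain (B), classify the configurations having a particle in $D(\mathbf x,1)$ by the particle $\mathbf w$ nearest to $\mathbf x$. With $t=|\mathbf w-\mathbf x|$ and $\Lambda_{\mathbf w}=\Lambda\setminus D(\mathbf w,1)$,

$$\frac{Y(\Lambda,\mathbf x)}z=1-\int_{\Lambda\cap D(\mathbf x,1)}Y(\Lambda,\mathbf w)\,\frac{\Xi(\Lambda_{\mathbf w}\setminus D(\mathbf x,t))}{\Xi(\Lambda_{\mathbf w})}\,d\mathbf w .$$

This is the cavity identity of scaled particle theory [18]. For $t\le1/2$ the ratio equals 1. For larger $t$, expand it by (2.7) with $D_0=D(\mathbf w,1)$ and $D_1=D(\mathbf x,t)$. There are two cases.

- If $t\ge3/5$, then $R_s^2=1-s+s^2t^2\ge1-s+\frac9{25}s^2\ge\frac9{25}$. The resulting pairs are of type 1.
- If $t<3/5$, every $\mathbf u\in A$ satisfies $1\le|\mathbf u-\mathbf w|<6/5$. The resulting pairs are of type 2.

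Letting $\Lambda\uparrow\mathbb R^3$ gives (B). The distance $t$ has density $3t^2$ on $[0,1]$, and

$$\lambda=\frac{13}{16},\qquad \lambda\kappa=\begin{cases}0,&t\le\frac12,\\[2pt] t^3-\frac12+\frac3{16t},&t>\frac12 .\end{cases}\tag{2.10}$$

The largest value of $\kappa$ occurs at $t=1$, and its first two moments are integrals of polynomials:

$$\kappa\le\frac{11}{13},\qquad\langle\kappa\rangle=\frac{17}{52}<0.327,\qquad\langle\kappa^2\rangle=\frac{457}{2535}<0.181.\tag{2.11}$$

### 2.4. Construction of traps

All sectors below include their vertex 0.

**Lemma 1.** *Let $\zeta=re^{i(\pi-\varphi)}$ with $0\le\varphi\le\pi/2$, and put $\xi=r\cos\varphi$ and $\tau=\tan\varphi$. Suppose that*

$$re^a\le M\le\frac\pi2,\qquad \xi\,e^{a\max(0,\,1-\tau^2)}\le a .\tag{2.12}$$

*Then $K=\{k:\ |k|\le M,\ \operatorname{Re}k\ge-a,\ 0\le\arg k\le\pi-\varphi\}$ is a trap. If also $\varphi+M\sin\psi\le\psi$ for some $\psi\in(0,\pi/2]$, then the part of $K$ with $\arg k\ge\pi-\psi$ is a trap.*

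*Proof.* Let $m=-u+iv\in K$ and $k=\zeta e^{-m}$. Then $|k|=re^u\le M$. Since $0\le v\le\pi/2$, we also have $\arg k=\pi-\varphi-v\in[0,\pi-\varphi]$.

If $\varphi+v\ge\pi/2$, then $\operatorname{Re}k\ge0$. Otherwise, concavity of $\ln\cos$ gives

$$-\operatorname{Re}k=re^u\cos(\varphi+v)\le\xi e^{u-\tau v}.$$

For $u\le0$ this is at most $\xi$. For $u>0$ we have $v\ge\tau u$, so it is at most $\xi e^{u(1-\tau^2)}$. In both cases it is at most $a$, by (2.12).

Finally, $\arg m\ge\pi-\psi$ implies $v\le M\sin\psi$, and hence $\arg k\ge\pi-\psi$. ∎

The next trap is adapted from the right half-plane constructions of [17].

**Lemma 2.** *Let $\zeta=re^{i\theta}$ with $0\le\theta\le\pi/2$ and $r\in\{1,13/9\}$. Then $\zeta$ has a trap contained in the half-plane $\operatorname{Re}k\ge0$.*

*Proof.* Put $\gamma=\max(0,r\sin\theta-\theta)$. Then $\gamma\le\theta$, because $r\le2$. Moreover,

$$\theta+r\gamma\le\pi/2 .$$

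This is clear if $\gamma=0$, which includes the case $r=1$. Otherwise $r=13/9$ and the left side equals $r^2\sin\theta-(r-1)\theta$. Its maximum, attained at $\cos\theta=36/169$, is below $1.44$.

Take $K=\{k:\ |k|\le r,\ \operatorname{Im}k\le r\sin\theta,\ -\gamma\le\arg k\le\pi/2\}$. A point $m=u+iv\in K$ has $u\ge0$ and $-r\gamma\le v\le r\sin\theta$. Hence $k=\zeta e^{-m}$ satisfies $|k|\le r$ and $\arg k=\theta-v\in[-\gamma,\pi/2]$.

It remains to bound $\operatorname{Im}k=re^{-u}\sin(\theta-v)$ by $r\sin\theta$. This is immediate for $v\ge0$. For $v<0$ we have $u\ge|v|\cot\gamma\ge|v|\cot\theta$, while concavity of $\ln\sin$ gives $\sin(\theta+|v|)\le e^{|v|\cot\theta}\sin\theta$. ∎

### 2.5. Bounds on the coefficients

Set $q=2$ and $b=1$ in the general case (2.6). Set $q=25/16$ and $b=13/9$ in the hard-sphere case (2.10). The contour $\Gamma$ is symmetric about the real axis. Its upper half consists of four parts, listed from left to right:

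- **I.** The vertical segment $\operatorname{Re}\zeta=-0.36$, from the real axis to the unit circle.
- **II.** The unit circle from that point to $i$.
- **III.** The segment from $i$ to $ib$.
- **IV.** The circle $|\zeta|=b$ from $ib$ to $b$.

We show that

$$|\lambda/\zeta+Q|\le q\quad\text{on }\Gamma.\tag{2.13}$$

Since $Q$ has real Taylor coefficients, it suffices to treat the upper half.

**Preliminary estimates.** Put

$$\Phi(a)=\Big\langle\int_0^\kappa e^{as}ds\Big\rangle,\qquad\mu=\langle\kappa\rangle,\qquad G(a)=\frac{e^a-1-a}{a^2}.$$

In the general case $\Phi=G$ and $\mu=1/2$. For hard spheres, the identity $\Phi(a)=\mu+a\langle\kappa^2G(a\kappa)\rangle$ and (2.11) give

$$\Phi(a)\le0.327+0.101a\ \ (0\le a\le0.36),\qquad\Phi(a)\le0.327+0.117a\ \ (0\le a\le0.85).\tag{2.14}$$

Write $Q=1+\varepsilon$. For a trap from Lemma 1, equation (2.4) and the identity $e^{-\kappa k}-1=-k\int_0^\kappa e^{-sk}ds$ imply

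$$|\varepsilon|\le L:=M\Phi(a),\qquad\operatorname{Re}\varepsilon\le a\Phi(a).$$

With $H=|1+\lambda/\zeta|=[1+\lambda(\lambda-2\xi)/r^2]^{1/2}$, we obtain

$$|\lambda/\zeta+Q|\le H+L .\tag{2.15}$$

If $\lambda\xi\le r^2$, expanding the square also gives

$$|\lambda/\zeta+Q|^2\le H^2+2\Big(1-\frac{\lambda\xi}{r^2}\Big)a\Phi(a)+\frac{2\lambda L}r+L^2 .\tag{2.16}$$

Near the negative axis we use the narrower trap with angle $\psi$. Write $\varepsilon=\varepsilon_1+\varepsilon_2$ with $\varepsilon_1=-\langle\kappa k\rangle$. Then

$$|\varepsilon_1|\le\mu M,\qquad-\psi\le\arg\varepsilon_1\le0,\qquad|\varepsilon_2|\le\langle e^{M\kappa}-1-M\kappa\rangle=M[\Phi(M)-\mu].$$

On part I we have $\lambda/\zeta=-c(1+e^{2i\varphi})$, where $c=\lambda/0.72>1$. The modulus $|1-c+\varepsilon_1|$ increases with $|\arg\varepsilon_1|$ and is convex in $|\varepsilon_1|$. Hence

$$|\lambda/\zeta+Q|\le c+\max\{c-1,\ |1-c+\mu Me^{-i\psi}|\}+M[\Phi(M)-\mu].\tag{2.17}$$

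**Part I.** Here $\xi=0.36$ and $r=0.36\sqrt{1+\tau^2}$. Table 1 lists the traps. In each row, the second condition in (2.12) needs checking only at the smallest $\tau$. The conditions on $M$ and $\psi$ need checking only at the largest.

*Table 1. Traps on part I and the resulting upper bounds on $|\lambda/\zeta+Q|$.*

| Range | $a$ | $M$ | $\psi$ | Estimate | General | Hard spheres |
|---|---|---|---|---|---|---|
| $0\le\tau\le0.3$ | 0.81 | 0.85 | 1.02 | (2.17) | 1.94 | 1.52 |
| $0.3\le\tau\le0.5$ | 0.66 | 0.78 | 1.20 | (2.17) | 1.96 | 1.52 |
| $0.5\le\tau\le0.7$ | 0.54 | 0.76 | 1.36 | (2.17) | 1.991 | 1.52 |
| $0.7\le\tau\le1$ | 0.46 | $re^a$ | – | (2.15) | 1.98 | 1.45 |
| $\tau\ge1,\ r\le1$ | 0.36 | $re^a$ | – | (2.15) | 1.95 | 1.56 |

In the general case, the terms of (2.17) in the first three rows are at most

$$1.389+0.399+0.152,\qquad1.389+0.440+0.125,\qquad1.389+0.484+0.118 .$$

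For hard spheres, the values $M=0.85$ and $\psi=\pi/2$ majorize all three rows and give $1.1285+0.3063+0.0846<1.52$.

In the last two rows, $H+L$ is convex in $r$ because $\lambda>2\xi$. It therefore suffices to bound it at the endpoints.

- In row 4, the endpoint values are at most $1.974$ and $1.916$ in general, and $1.444$ and $1.443$ for hard spheres.
- In row 5, they are at most $1.856$ and $1.943$ in general, and $1.402$ and $1.559$ for hard spheres.

**Part II.** Here $r=1$, $0\le\xi\le0.36$ and $\tau>1$. Take $a=\xi$ and $M=e^\xi$.

In the general case $H=\sqrt{2-2\xi}\le\frac32-\xi$, so (2.15) is at most $\frac32-\xi+e^\xi G(\xi)$. This convex function equals 2 at $\xi=0$ and is below $1.96$ at $\xi=0.36$.

For hard spheres use (2.16). Here $H^2=1+\lambda^2-2\lambda\xi$ and $L\le e^\xi(0.327+0.101\xi)$. Bounding a concave parabola by its tangent at $\xi=0.36$ gives

$$2(1-\lambda\xi)\,\xi\,\Phi(\xi)\le0.728\,\xi(1-\lambda\xi)\le0.077+0.303\,\xi .$$

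The resulting majorant of (2.16) is convex in $\xi$. It is below $2.38$ at both endpoints, whereas $q^2>2.44$.

**Part III.** This part occurs only for hard spheres. Take $a=0$ and $M=r$. Then (2.16) is at most $1+(\lambda/r+0.327r)^2$. This convex function is below $2.30$ at $r=1$ and at $r=13/9$.

**Part IV.** Lemma 2 and (2.4) give $|Q|\le1$. Hence $|\lambda/\zeta+Q|\le1+\lambda/b=q$.

This proves (2.13). The length factor in (2.3) is

$$\frac1{2\pi}\oint_\Gamma\frac{|d\zeta|}{|\zeta|}=\frac1\pi\left[\ln\frac{1+\sqrt{1-0.36^2}}{0.36}+\arcsin0.36+\ln b+\frac\pi2\right].$$

It is below $1.16$ for $b=1$ and below $1.27$ for $b=13/9$. Thus $n|B_n|\le1.16\cdot2^{n-1}$ in general, and $n|B_n|\le1.27\,(25/16)^{n-1}$ for hard spheres. Restoring the units proves Theorems 1 and 2. ∎

### 2.6. Quality of the bounds

Table 2 compares the results with earlier ones.

*Table 2. Proved lower bounds on the radius of convergence.*

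| System | Ref. [7] | Refs. [8, 9] | Ref. [10] | This work |
|---|---|---|---|---|
| Any repulsive potential, $C\rho$ | 0.145 | 0.232 | depends on the potential | **0.5** |
| Hard disks, $\eta$ | 0.036 | 0.058 | 0.075 | **0.125** |
| Hard spheres, $\eta$ | 0.018 | 0.029 | not evaluated | **0.080** |

Although the criterion of [10] was not evaluated in three dimensions, it cannot reach Theorem 1. The tree-graph criteria of [9, 10] replace the coefficients of $z/\rho$ by upper bounds on their moduli. For hard spheres, (2.1) and the exact values of $B_2,B_3,B_4$ give

$$z/\rho=1+z-\tfrac{17}{64}z^2+0.2457\ldots z^3+\cdots .$$

Any such replacement therefore yields a radius of at most

$$\max_{r>0}\frac r{1+r+\frac{17}{64}r^2+0.245r^3}<0.401,$$

which corresponds to $\eta<0.051$.

There is also limited room to improve Theorem 2 in its natural generality. Its proof applies to a repulsive gas on any measure space whose symmetries act transitively.

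**Proposition 3.** *There is such a gas with $C=1$ whose virial series has radius of convergence below $0.626$.*

*Proof.* Take two sites of unit volume. Particles on the same site do not interact, and particles on different sites exclude each other. Then $C=1$, $\Xi=2e^z-1$, and

$$F(z):=\frac1{\rho(z)}=\frac{2-e^{-z}}z,\qquad F'(z)=\frac{(1+z)e^{-z}-2}{z^2}.$$

The function $(v/\sin v)\,e^{-v\cot v}$ equals $0.733\ldots$ at $v=1.130$ and $0.7360\ldots$ at $v=1.133$. It therefore equals $2/e=0.7357\ldots$ at some intermediate $v$. For this $v$, the point $z_*=v\cot v-1+iv$ satisfies

$$F'(z_*)=0,\qquad F(z_*)=e^{-z_*},\qquad|\rho(z_*)|=\frac v{2\sin v}<0.626 .$$

For $0<t<1$,

$$\frac d{dt}\big[e^{z_*}F(tz_*)\big]=\frac1{t^2}\int_t^1s\,z_*e^{(1-s)z_*}\,ds .$$

The integrand has negative real part, because $\pi/2<\arg z_*<\pi$ and $0<v<\pi/2$. Hence $\operatorname{Re}[e^{z_*}F(tz_*)]\ge1$, and so $|\rho|\le|\rho(z_*)|$ on the segment $[0,z_*]$.

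Suppose that the radius exceeded $|\rho(z_*)|$. The inverse function

$$z(\rho)=\rho\exp\sum_{n\ge2}\frac n{n-1}B_n\rho^{n-1}$$

would then be holomorphic on a disk containing the image of this segment. The identity $z(\rho(z))=z$ would continue along the segment to $z_*$, which contradicts $\rho'(z_*)=0$. ∎

## 3. Concluding remarks

The proved radius of convergence of the hard-sphere virial series has been enlarged by a factor of about 2.75 over Groeneveld's bound, and the radius for general repulsive potentials by a factor of about 2.15. The best constant valid for all homogeneous repulsive gases lies between $0.5$ and $0.626$.

The pressure of a repulsive gas is analytic in the density for $0\le C\rho<e/(1+e)$ [12, Theorem 2]. By the identity theorem, the series therefore represents the physical pressure throughout the new ranges. For hard spheres with $0\le\eta<0.08$, summing (1.2) gives

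$$\Big|Z-\sum_{n\le N}B_n^*\eta^{n-1}\Big|\le\frac{1.27\,(12.5\eta)^N}{(N+1)(1-12.5\eta)} .$$

At $\eta=0.04$, for example, all the coefficients beyond the tenth together contribute less than $2.3\times10^{-4}$ to $Z$.

These results concern the whole tail of the series. They do not sharpen the numerical estimates of $B_{11}^*$ to $B_{15}^*$, which lie far below (1.2). They also leave open the two conjectures of [5], that negative coefficients occur in three dimensions and that convergence extends to freezing.
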